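\documentclass[a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\operatorname{Id}}

\title[The isomorphism theorem for deterministic {$[T,T^{-1}]$} systems]
{A short proof of the isomorphism theorem for deterministic $[T,T^{-1}]$ systems}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We consider skew products over an irrational rotation that apply an ergodic
transformation $T$ above one half of the circle and $T^{-1}$ above the other.
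Carrasco-Vargas proved that, for nonatomic fibers, such a system determines the
angle up to sign and $T$ up to flip isomorphism.

We give a short and self-contained proof. It recovers the pair
$\id\times T^{\pm1}$ from the powers of the skew product, using one
approximation in $L^1$ and a computation with two elements of the centralizer.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Let $\T=\R/\Z$ with Lebesgue measure $m$, let $R_\alpha(\theta)=\theta+\alpha$ be
an irrational rotation, and put
\[
\tau=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}.
\]
Each automorphism $T$ of a standard Borel probability space $(X,\mu)$ gives an
automorphism of $(\T\times X,m\times\mu)$,
\[
R_\alpha\rtimes_\tau T\colon(\theta,x)\mapsto(\theta+\alpha,T^{\tau(\theta)}x).
\]
This is a Rokhlin cocycle extension \cite{LL}. It is obtained from the
$[T,T^{-1}]$ system studied by Kalikow \cite{Ka} by letting a rotation choose the
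exponents, instead of a coin. Two automorphisms $S$ and $T$ are \emph{flip
isomorphic} when $S$ is isomorphic to $T$ or to $T^{-1}$. Our purpose is to give
a simpler proof of the following classification, which is the main result of
Carrasco-Vargas \cite[Theorem 8.1]{CV}.

\begin{maintheorem}[Proposition \ref{prop:easy} and Theorem \ref{thm:hard}]
\label{thm:main}
Let $\alpha,\beta$ be irrational, and let $S$ and $T$ be ergodic automorphisms of
nonatomic standard Borel probability spaces $(Y,\nu)$ and $(X,\mu)$. The
following are equivalent.
\begin{enumerate}
\item $R_\alpha\rtimes_\tau S$ and $R_\beta\rtimes_\tau T$ are isomorphic.
\item $\beta=\pm\alpha \bmod 1$, and $S$ and $T$ are flip isomorphic.
\end{enumerate}
\end{maintheorem}

The only earlier proof that we know is the one in \cite{CV}. It first determines
the Kronecker factors. It then treats an isomorphism as a measurable map from
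$\T$ to the Polish group of automorphisms of the fiber, and takes limits in that
group along subsequences that depend on the point of $\T$. The possibility
$\beta=\pm\alpha+1/2$, which the Kronecker factor need not detect, is excluded by
a second argument of this kind, with an auxiliary family of involutions.

We work in the centralizer of the skew product. If a single transformation $F$ is
presented both as $R_\alpha\rtimes_\tau S$ and as $R_\beta\rtimes_\tau T$, then it
commutes with both $s=\id\times S$ and $t=\id\times T$. For suitable odd $q$, the
power $F^q$ is close to $s$ on one half of the space and to $s^{-1}$ on the other.
This leaves two options: either $s$ fixes the circle coordinate of the second
presentation and commutes with $t$, or it shifts that coordinate by $1/2$ and
conjugates $t$ to $t^{-1}$. The same holds with the roles exchanged, so $t^2$
commutes with $s$. The second option would therefore force $t^4=\id$. It follows
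that the two circle factors coincide. The same powers $F^q$ now approximate both
$s^{\pm1}$ and $t^{\pm1}$, and so $s=t^{\pm1}$. Apart from basic measure theory,
we use only the standard identities for continued fractions.

Several ingredients come from earlier work. Odd denominators were used by Conze
and Keane \cite{CK} and by Aaronson and Keane \cite{AK} to prove the ergodicity of
the cylinder flow of $\tau$. The idea of applying them, together with the
antisymmetry of $\tau$, to the isomorphism problem is due to Carrasco-Vargas.
Where \cite{CV} uses the Denjoy--Koksma inequality and an almost everywhere
recurrence lemma from \cite{AK}, we use the known fact that the relevant ergodic
sums are exactly $\pm1$; see Conze and Lema\'nczyk \cite[Lemma 2.4]{CL}. Comparing
systems through limits of their powers is a familiar method, see for instance
\cite{FL}. Finally, the measure-preserving centralizer of an ergodic cylinder flow
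is known to preserve or invert the fiber translations
(\cite[Proposition 1.1]{ALMN}, see also \cite[\S1.4]{CM}), and
Proposition~\ref{prop:centralizer}(3) is a statement of the same type. What we add
is the symmetric comparison of $s$ and $t$. We do not revisit the other results of
\cite{CV}, on the description of all isomorphisms and on slow entropy.

\subsection{Manuscript organization}
Section \ref{sec:preliminaries} contains an observation on centralizers of ergodic
maps, and Section \ref{sec:sums} the two facts we need about $\tau$. The
implication (2)$\Rightarrow$(1) is in Section \ref{sec:easy}. We study the powers
of one skew product in Section \ref{sec:powers}, and deduce (1)$\Rightarrow$(2) in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}
All probability spaces are standard Borel, and equalities between measurable maps
are meant almost everywhere. We write $C(F)$ for the group of automorphisms that
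commute with an automorphism $F$, and $e(\theta)=e^{2\pi i\theta}$.

For two sequences of automorphisms of a probability space $Z$, we write
$A_n\sim B_n$ if
\[
\|f\circ A_n-f\circ B_n\|_1\to0\qquad\text{for every } f\in L^1(Z).
\]
This is an equivalence relation. It is preserved when both sequences are
conjugated by a fixed automorphism.

If $a$ is an automorphism of $Z$ and $\epsilon\colon Z\to\{-1,1\}$ is measurable
and $a$-invariant, we put
\[
a^\epsilon(z)=a^{\epsilon(z)}(z).
\]
This map is an automorphism, as it equals $a$ on an $a$-invariant set and $a^{-1}$
on the complement.

\begin{proposition}\label{prop:compare}
Let $F$ be ergodic, let $a,b\in C(F)$, and suppose that
$a^{\epsilon_n}\sim b^{\delta_n}$. Then $a=b$ or $a=b^{-1}$. If moreover
$\delta_n=\ell\epsilon_n$ for a fixed $\ell\in\{-1,1\}$ and all $n$, then
$a=b^\ell$.
\end{proposition}
\begin{proof}
Let $P=\{-1,1\}^2$ for the first claim and $P=\{(1,\ell),(-1,-\ell)\}$ for the
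second, so that $(\epsilon_n,\delta_n)$ takes its values in $P$. Fix a Borel
injection $h\colon Z\to[0,1]$. Then
\[
\int_Z\min_{(i,j)\in P}|h\circ a^i-h\circ b^j|
\le\|h\circ a^{\epsilon_n}-h\circ b^{\delta_n}\|_1\to0 .
\]
The left side does not depend on $n$, so it is zero. Hence for some $(i,j)\in P$
the set $\{z: a^iz=b^jz\}$ has positive measure. This set is $F$-invariant, so it
has full measure, and $a=b^{ij}$.
\end{proof}

\section{Ergodic sums at odd denominators}\label{sec:sums}
This section proves two known facts, for which see \cite[\S1]{AK} and
\cite[Lemma 2.4]{CL} respectively. Fix an irrational $\alpha$ and write
$\tau(q,\theta)=\sum_{j=0}^{q-1}\tau(\theta+j\alpha)$. Since $\tau$ changes sign
under translation by $1/2$, we have
\begin{equation}\label{eq:symmetry}
\tau(q,\theta+1/2)=-\tau(q,\theta).
\end{equation}
Let $Q(\alpha)$ be the set of odd $q\geq1$ such that $|\alpha-p/q|<1/(2q^2)$ for
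some integer $p$ coprime to $q$. Note that $Q(\alpha)=Q(-\alpha)=Q(\alpha+1)$.

\begin{proposition}\label{prop:odd}
The set $Q(\alpha)$ is infinite.
\end{proposition}
\begin{proof}
Let $p_k/q_k$ be the convergents of $\alpha$, let $a_k$ be its partial quotients,
and put $d_k=|q_k\alpha-p_k|$. Recall \cite{Kh} that the convergents are in lowest
terms, that consecutive denominators are coprime, and that
\[
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad q_{k+1}d_k+q_kd_{k+1}=1.
\]
In particular $q_k$ is odd for infinitely many $k\ge2$. For each such $k$ we show
that one of $q_{k-1},q_k,q_{k+1}$ lies in $Q(\alpha)$. If $a_{k+1}\geq2$, then
$2q_kd_k\le q_{k+1}d_k<1$, so $q_k\in Q(\alpha)$. If $a_{k+1}=1$, then one of
$q_{k-1},q_{k+1}$ is odd, which gives two consecutive odd denominators
$q_j<q_{j+1}$. If neither were in $Q(\alpha)$, we would have
\[
1=q_{j+1}d_j+q_jd_{j+1}\geq\frac{q_{j+1}}{2q_j}+\frac{q_j}{2q_{j+1}}>1.\qedhere
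\]
\end{proof}

\begin{proposition}\label{prop:sums}
If $q\in Q(\alpha)$, then $\tau(q,\cdot)$ takes each of the values $1$ and $-1$ on
a set of measure $1/2$.
\end{proposition}
\begin{proof}
By \eqref{eq:symmetry} it suffices to show that $\tau(q,\theta)=\pm1$ for
$\theta\notin\frac1{2q}\Z$. Let $p$ be as in the definition of $Q(\alpha)$. The sum
$\sigma(\theta)=\sum_{j=0}^{q-1}\tau(\theta+jp/q)$ is always $\pm1$, because
$[0,1/2)$ contains $(q\pm1)/2$ out of any $q$ equally spaced points.

Let $\eta=\pm1/(2q)$ have the sign of $\alpha-p/q$. For $0\le j<q$, the point
$\theta+j\alpha$ lies in the arc
\[
I_j=\{\theta+jp/q+r\eta: 0\le r\le1\}.
\]
As $q$ is odd, the arcs $I_j$ and $I_j+1/2$ are the $2q$ arcs into which
$\theta+\frac1{2q}\Z$ cuts the circle, and exactly one of them contains $0$. Thus
$\tau$ has a single jump on one arc $I_i$ and is constant on each $I_j$ with
$j\ne i$. So $\tau(\theta+j\alpha)$ equals the value of $\tau$ at both ends of
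$I_j$ if $j\ne i$, and at one of the two ends if $j=i$. Summing over $j$, we find
that $\tau(q,\theta)$ is $\sigma(\theta)$ or $\sigma(\theta+\eta)$.
\end{proof}

\section{The easy direction}\label{sec:easy}
For the implication (2)$\Rightarrow$(1) we use the maps from \cite[\S4]{CV}.

\begin{proposition}\label{prop:easy}
If $\beta=\pm\alpha\bmod 1$ and $S$ is flip isomorphic to $T$, then
$R_\alpha\rtimes_\tau S$ is isomorphic to $R_\beta\rtimes_\tau T$.
\end{proposition}
\begin{proof}
Almost everywhere, $\tau(\theta+1/2)=-\tau(\theta)$ and
$\tau(1/2-\theta)=\tau(\theta)$. Hence $(\theta,y)\mapsto(\theta+1/2,y)$ conjugates
$R_\alpha\rtimes_\tau S$ to $R_\alpha\rtimes_\tau S^{-1}$, and
$(\theta,y)\mapsto(1/2-\theta,y)$ conjugates it to $R_{-\alpha}\rtimes_\tau S$. We
may therefore assume that $\beta=\alpha$ and that there is an isomorphism
$\upsilon$ from $S$ to $T$. Then $\id\times\upsilon$ is the required isomorphism.
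\end{proof}

\section{Powers and the centralizer of $R_\alpha\rtimes_\tau S$}\label{sec:powers}
In this section we approximate the powers of one skew product and draw three
consequences. Let $\alpha$ be irrational and let $S$ be an ergodic automorphism of
$(Y,\nu)$. On $Z=\T\times Y$ we regard the first coordinate as a function
$\theta\colon Z\to\T$, and we put
\[
F=R_\alpha\rtimes_\tau S,\qquad s=\id\times S,\qquad
\epsilon_q=\tau(q,\theta)\quad(q\in Q(\alpha)).
\]
Then $s\in C(F)$. By Fubini's theorem and the ergodicity of $S$, the $s$-invariant
functions are exactly the functions of $\theta$. In particular $\epsilon_q$ is
$s$-invariant, and its values are $\pm1$ by Proposition \ref{prop:sums}.

\begin{proposition}\label{prop:powers}
We have $F^q\sim s^{\epsilon_q}$ as $q\to\infty$ in $Q(\alpha)$.
\end{proposition}
\begin{proof}
Since $F^q=(R_{q\alpha}\times\id)\circ s^{\epsilon_q}$, every $f\in L^1(Z)$ satisfies
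\[
\|f\circ F^q-f\circ s^{\epsilon_q}\|_1=\|f\circ(R_{q\alpha}\times\id)-f\|_1 .
\]
This tends to zero, because $q\alpha\to0$ in $\T$ and translation is continuous in
$L^1$.
\end{proof}

The first two items below are known; compare \cite[Corollary 5]{LL} and
\cite[\S5]{CV}.

\begin{proposition}\label{prop:centralizer}
The following hold.
\begin{enumerate}
\item $F$ is ergodic.
\item If $\phi\colon Z\to\T$ is measurable and $\phi\circ F=\phi+\beta$ for a
constant $\beta$, then $\phi\circ s=\phi$ or $\phi\circ s=\phi+1/2$.
\item Let $u\in C(F)$. If $\theta\circ u=\theta$, then $u^{-1}su=s$. If
$\theta\circ u=\theta+1/2$, then $u^{-1}su=s^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $f\in L^1(Z)$ be $F$-invariant. The functions $|f\circ s-f|$ and
$|f\circ s^{-1}-f|$ have the same integral over the $s$-invariant set
$\{\epsilon_q=-1\}$. Therefore
\[
\|f\circ s-f\|_1=\|f\circ s^{\epsilon_q}-f\|_1
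=\|f\circ s^{\epsilon_q}-f\circ F^q\|_1\to0 .
\]
So $f$ is a function of $\theta$. It is $R_\alpha$-invariant, hence constant.

(2) The function $\phi\circ s-\phi$ is $F$-invariant, so it is a constant $\gamma$.
Take $f=e(\phi)$. As $\epsilon_q$ takes each sign with probability $1/2$,
\[
|e(\gamma)-e(-\gamma)|\le|e(q\beta)-e(\gamma)|+|e(q\beta)-e(-\gamma)|
=2\|f\circ F^q-f\circ s^{\epsilon_q}\|_1\to0 .
\]
Thus $2\gamma=0$ in $\T$.

(3) Conjugating Proposition \ref{prop:powers} by $u$ gives
\[
(u^{-1}su)^{\epsilon_q\circ u}=u^{-1}s^{\epsilon_q}u\sim u^{-1}F^qu
=F^q\sim s^{\epsilon_q}.
\]
We have $\epsilon_q\circ u=\epsilon_q$ in the first case, and
$\epsilon_q\circ u=-\epsilon_q$ in the second by \eqref{eq:symmetry}. The second
claim of Proposition \ref{prop:compare} gives the result.
\end{proof}

\section{Proof of the isomorphism theorem}\label{sec:proof}
It remains to prove the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main}.

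\begin{theorem}\label{thm:hard}
Let $\alpha,\beta,S,T$ be as in Theorem \ref{thm:main}, and let $\Upsilon$ be an
isomorphism from $R_\alpha\rtimes_\tau S$ to $R_\beta\rtimes_\tau T$. Then
$\beta=\pm\alpha\bmod1$, and $S$ is flip isomorphic to $T$.
\end{theorem}
\begin{proof}
Keep the notation of Section \ref{sec:powers}. Let $\phi\colon Z\to\T$ be the first
coordinate of $\Upsilon$, and let $t=\Upsilon^{-1}(\id\times T)\Upsilon$. Then
$s,t\in C(F)$, $\theta\circ F=\theta+\alpha$ and $\phi\circ F=\phi+\beta$. Apply
Section \ref{sec:powers} to $R_\beta\rtimes_\tau T$ and pull the results back by
$\Upsilon$. This shows that they also hold for $F$ with $(\beta,\phi,t)$ in place
of $(\alpha,\theta,s)$, so the two triples play symmetric roles.

\smallskip
\emph{Step 1: $\phi\circ s=\phi$ and $\theta\circ t=\theta$.}
Proposition \ref{prop:centralizer}(2), used for each triple, gives
\[
\phi\circ s\in\{\phi,\phi+1/2\},\qquad\theta\circ t\in\{\theta,\theta+1/2\}.
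\]
By Proposition \ref{prop:centralizer}(3) we have $t^{-1}st=s^{\pm1}$, and with
either sign $t^2$ commutes with $s$. Suppose that $\phi\circ s=\phi+1/2$. Then
Proposition \ref{prop:centralizer}(3) for the second triple gives
$s^{-1}ts=t^{-1}$, whence
\[
t^2=s^{-1}t^2s=t^{-2}.
\]
Thus $T^4=\id$, which is impossible for an ergodic automorphism of a nonatomic
space. So $\phi\circ s=\phi$, and by symmetry $\theta\circ t=\theta$.

\smallskip
\emph{Step 2: $\beta=\pm\alpha\bmod 1$.}
By Step 1, $e(\phi)$ is a function of $\theta$. It is then an eigenfunction of
$R_\alpha$ with eigenvalue $e(\beta)$, and so a multiple of a character. That is,
$\phi=k\theta+c$ and $\beta=k\alpha\bmod1$ for some $k\in\Z$ and $c\in\T$. By
symmetry $\alpha=k'\beta\bmod1$ for some $k'\in\Z$. As $\alpha$ is irrational,
$kk'=1$ and $k=\pm1$.

\smallskip
\emph{Step 3: $s=t^{\ell}$ for some $\ell\in\{-1,1\}$.}
By Step 2, $Q(\alpha)=Q(\beta)$. Along this set, Proposition \ref{prop:powers}
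applies to both triples and gives
\[
s^{\epsilon_q}\sim F^q\sim t^{\delta_q},
\qquad\text{where }\delta_q=\sum_{j=0}^{q-1}\tau(\phi+j\beta).
\]
Now apply Proposition \ref{prop:compare}.

\smallskip
\emph{Step 4: restriction to a fiber.}
This is a standard use of Fubini's theorem, as in \cite[\S6]{CV}. Since
$\theta\mapsto k\theta+c$ is an automorphism of $(\T,m)$, we can write
\[
\Upsilon(\theta,y)=(k\theta+c,\psi_\theta(y)),\qquad
\Upsilon^{-1}(k\theta+c,x)=(\theta,\psi'_\theta(x)).
\]
As $\Upsilon$ preserves measure, $\int_A\nu(\psi_\theta^{-1}B)\,dm(\theta)=m(A)\mu(B)$
for all Borel sets $A\subset\T$ and $B\subset X$. Letting $B$ run over a countable
generating algebra, we see that $\psi_\theta$ sends $\nu$ to $\mu$ for almost every
$\theta$. Step 3 says that $\Upsilon(\id\times S)=(\id\times T^\ell)\Upsilon$. By
Fubini's theorem, almost every $\theta$ therefore also satisfies
\[
\psi'_\theta\psi_\theta=\id_Y,\qquad\psi_\theta\psi'_\theta=\id_X,\qquad
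\psi_\theta S=T^\ell\psi_\theta .
\]
For any such $\theta$, the map $\psi_\theta$ is an isomorphism from $S$ to $T^\ell$.
\end{proof}

\begin{remark}
Nonatomicity was used only in Step 1, to ensure that $S^4\ne\id$ and $T^4\ne\id$.
Theorem \ref{thm:main} thus holds for all ergodic $S$ and $T$ with this property.
Some restriction is needed. As noted in \cite[\S7]{CV}, if $T$ is the exchange of
two points, then $R_\alpha\rtimes_\tau T$ and $R_{\alpha+1/2}\rtimes_\tau T$ are
isomorphic.
\end{remark}

\end{document}
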